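\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\Mb}{\overline M}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\ev}{\operatorname{ev}}

\begin{document}

\title[Multivaluedness of Tyurin parameters]
{Lax operators for simple Lie algebras and the multivaluedness of
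Tyurin parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $\mathfrak{gl}(n)$, Tyurin parameters turn the Higgs field of a
Hitchin system into a Lax matrix which depends rationally on the point
of the phase space. We prove that among simple Lie algebras such a
matrix exists only for $\mathfrak{sl}(n)$ and $\mathfrak{sp}(2n)$,
whatever data replace those of Tyurin. On a very general curve of genus
$g$, the greatest common divisor of the possible numbers of its branches
is exactly $2^{g\lfloor (N-3)/4\rfloor}$ for $\Spin(N)$ and $2^g$ for
$G_2$. For $F_4$, $E_6$, $E_7$, $E_8$ it is divisible by $6^g$, $6^g$,
$24^g$, $720^g$. The same numbers measure the covering needed in the
Drinfeld--Simpson uniformization theorem. The exact values come from a
formula which counts Borel reductions with prescribed line bundles in
terms of the Toda lattice.
\end{abstract}
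\maketitle
\tableofcontents

\section{Introduction}\label{S:intro}

A.~Tyurin \cite{Ty} described a general framed vector bundle of rank $n$
and degree $ng$ on a curve $\Sigma$ of genus $g$ by $ng$ points of
$\Sigma$ with a direction in $\C^n$ attached to each. These parameters
entered soliton theory in the work of I.~Krichever and S.~Novikov
\cite{KN}. Krichever \cite{Kr} used them to write the Hitchin system
\cite{Hit} as a Lax equation for a meromorphic matrix function on
$\Sigma$. Since the bundle determines its Tyurin parameters, this matrix
is a single-valued function on the phase space of the framed Hitchin
system.

Orthogonal and symplectic Lax operator algebras were introduced by
Krichever and O.~Sheinman \cite{KS}. Sheinman then took up the problem of
extending the theory of \cite{Kr} to other Lie algebras. He constructed
Hamiltonian hierarchies on spaces of Tyurin data for the classical
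algebras \cite{Sh1}, and later for all semisimple ones \cite{Sh2}; see
also \cite{SW}. Parametrizations of principal bundles by Hecke
modifications were studied by M.~L.~Wong \cite{Wo}. These constructions
go from parameters to bundles. To identify the result with the Hitchin
system one has to go back, and this leads to the following question.
\emph{Can the Higgs field of the $G$-Hitchin system be written as a
$\g$-valued Lax operator which is single-valued on the phase space? If
not, how many branches must it have?}

The present article answers the first question for all simple groups,
with no assumption on the form of the Tyurin data: it is possible exactly
in types $A$ and $C$. For the second question put
\begin{equation}\label{E:delta}
\begin{array}{c|c|c|c|c|c|c|c}
G & SL(n),\ Sp(2n) & \Spin(N) & G_2 & F_4 & E_6 & E_7 & E_8\\ \hline
\delta(G) & 1 & 2^{\lfloor (N-3)/4\rfloor} & 2 & 6 & 6 & 24 & 720
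\end{array}
\end{equation}
On a very general curve the number of branches is always divisible by
$\delta(G)^g$. For all classical groups and for $G_2$ this is sharp:
$\delta(G)^g$ is the greatest common divisor of the numbers which occur.
For $F_4$, $E_6$, $E_7$, $E_8$ we determine the prime factors of this
greatest common divisor and show that its growth is exponential in $g$.
We expect it to equal $\delta(G)^g$ for these four groups too, but do not
prove that.

The question is also one about uniformization. By the theorem of
V.~Drinfeld and C.~Simpson \cite{DS}, a family of $G$-bundles on $\Sigma$
becomes Zariski locally trivial after an \'etale covering of the base. We
study the degree of this covering for families trivialized at one point
of $\Sigma$. It is an analog for curves of the torsion index of
A.~Grothendieck \cite{Gr}, whose computation was completed by B.~Totaro
\cite{To}. The obstruction is different from the known obstruction to
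Poincar\'e families \cite{BBNN,BH}. That one comes from the center of $G$
and disappears after framing.

In Section~\ref{S:index} we define Lax representations and the index of
a bundle, and state the main result, Theorem~\ref{T:main}.

In Section~\ref{S:lower} we prove the lower bound. We degenerate $\Sigma$
to a curve with $g$ elliptic tails and put a bundle with finite abelian
holonomy on each tail. The idea of bounding splitting fields by fixed
points of abelian subgroups is due to Z.~Reichstein and B.~Youssin
\cite{RY}. The subgroups we use are familiar from the work of V.~Kac and
D.~Peterson \cite{KP}.

In Section~\ref{S:count} we count Borel reductions of a general bundle
for which some of the associated line bundles are prescribed. The answer
is a formula of Vafa--Intriligator type. Formulas of this kind for
subbundles of vector bundles are found in \cite{Ho,MO}.

In Section~\ref{S:toda} we use B.~Kim's description of quantum cohomology
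\cite{Kim} to reduce the upper bound to an estimate for the Jacobi matrix
of the Toda integrals. This estimate does not involve the genus. In
Section~\ref{S:orth} we carry it out for the orthogonal algebras.

\section{Lax representations and the index of a bundle}\label{S:index}

Let $G$ be a simple simply connected complex group of rank $r$ with Lie
algebra $\g$, Borel subgroup $B$, maximal torus $T\subset B$, Weyl group
$W$ and weight lattice $\Lambda$. Let $\Sigma$ be a smooth projective
curve of genus $g\ge1$ with a marked point $P_0$. We call $(\Sigma,P_0)$
\emph{very general} if it lies on no proper subvariety of $M_{g,1}$
defined over $\overline\Q$.

A \emph{framed bundle} is a $G$-bundle on $\Sigma$ with a trivialization
at $P_0$. Framed bundles form a smooth irreducible stack $\cB$. A general
one has no automorphisms, so $\cB$ is generically a variety. We denote by
$E_{\rm gen}$ the universal bundle over its function field $\C(\cB)$.

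For an effective divisor $D$ (possibly zero) consider the pairs
$(E,\Phi)$, where $E$ is a general framed bundle and
$\Phi\in H^0(\ad E\otimes K_\Sigma(D))$. They form a vector bundle
$\cH^D$ over an open part of $\cB$. Its quotient by $G$ is, birationally,
the phase space of the Hitchin system with poles at $D$. For $GL(n)$ the
analogous space is birational to Krichever's space of Lax matrices.

A \emph{$\g$-valued Lax representation of degree $m$} consists of an
irreducible variety $\cL$, a dominant rational map
$\pi:\cL\dashrightarrow\cH^D$ of finite degree $m$, and an isomorphism of
Lie algebras between $\pi^*\ad E$ and $\g$ over the generic point of
$\cL\times\Sigma$. If $dz$ is a meromorphic differential, the Higgs field
then takes the form
\[
 \Phi=L\,dz,\qquad L\in\g\otimes\C(\cL\times\Sigma).
\]
Thus $L$ is a meromorphic $\g$-valued function on $\Sigma$ which, together
with the trivialization, depends on the point of $\cH^D$ in an $m$-valued
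way.

Tyurin data of any kind prescribe modifications of the trivial bundle at
finitely many points. They define a framed bundle which is trivialized
away from those points. Hence, if they parametrize the general framed
bundle $m$ to one, they give a Lax representation of degree $m$.

Let $Y$ be a nodal projective curve over a field $K\supset\C$ with
geometrically irreducible components, and $E$ a $G$-bundle on $Y$. We say
that a finite extension $K'/K$ \emph{splits} $E$ if $E$ is trivial at the
generic point of every component of $Y_{K'}$. Since $B$-torsors over
fields are trivial, this means that $E/B$ has a rational section over
each component. Splitting fields exist by Steinberg's theorem. Set
\[
 \ind E=\gcd\{[K':K]\ :\ K'\text{ splits }E\},\qquad
 d(G,\Sigma)=\ind E_{\rm gen}.
\]
We omit $P_0$ from the notation.

\begin{lemma}\label{L:spec}
{\rm(1)} For any extension $K_1/K$, $\ind E_{K_1}$ divides $\ind E$.

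{\rm(2)} Let $E$ be a $G$-bundle on a flat family of such curves over a
discrete valuation ring $\cO\supset\C$, with smooth generic fiber. Then
the index of the special fiber divides the index of the generic fiber.
The same holds for a constant smooth family over a regular local ring.
\end{lemma}

\begin{proof}
(1) If $K'$ splits $E$, then $K'\otimes_KK_1$ is a product of fields
splitting $E_{K_1}$, and their degrees add up to $[K':K]$.

(2) Let $K'$ split the generic fiber. Let $\cO_i\subset K'$ be the
valuation rings over $\cO$, with residue fields $k_i$, residue degrees
$f_i$ and ramification indices $e_i$. After base change to $\cO_i$, the
family is smooth at the generic point of each component of the special
fiber. Its local ring there is a discrete valuation ring, so the rational
section of the proper scheme $E/B$ extends to that point. Hence every
$k_i$ splits the special fiber, and we use $[K':K]=\sum e_if_i$. For a
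regular local ring, apply this successively to a regular system of
parameters.
\end{proof}

\begin{lemma}\label{L:d}
{\rm(1)} For every $K\supset\C$ and every framed bundle $E$ on $\Sigma_K$,
$\ind E$ divides $d(G,\Sigma)$.

{\rm(2)} For every $D$, the number $d(G,\Sigma)$ is the greatest common
divisor of the degrees of $\g$-valued Lax representations.

{\rm(3)} $d(H,\Sigma)$ divides $d(G,\Sigma)$ if $H$ is the derived group
of a Levi subgroup of $G$, and also for $\Spin(N)\subset\Spin(N+1)$ and
$G_2\subset\Spin(7)$.
\end{lemma}

\begin{proof}
(1) The point $E$ lifts to a connected scheme smooth over $\cB$
\cite[Th\'eor\`eme 6.3]{LMB}. Its local rings are regular and its function
field contains $\C(\cB)$. Apply both parts of Lemma~\ref{L:spec}.

(2) A torsor whose adjoint Lie algebra is split has a Borel reduction,
and so is trivial. Therefore the function fields of Lax representations
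are exactly the splitting fields of $E_{\rm gen}$ over $\C(\cH^D)$. The
last field is purely transcendental over $\C(\cB)$. By Lemma~\ref{L:spec}
such an extension does not change the index.

(3) In each case an $H$-torsor over a field is trivial as soon as the
induced $G$-torsor is. For Levi subgroups this follows from the conjugacy
of rational parabolic subgroups of one type. For spin groups it follows
from Witt cancellation. For $G_2$ it holds because an octonion algebra
with hyperbolic norm is split. So an $H$-bundle has the same index as the
induced $G$-bundle, and (1) applies.
\end{proof}

\begin{theorem}\label{T:main}
Let $\delta(G)$ be given by \eqref{E:delta}.

{\rm(1)} $\delta(G)$ divides $d(G,\Sigma)$ for every curve, and
$\delta(G)^g$ divides it for a very general curve.

{\rm(2)} If $G$ is classical or $G=G_2$, then $d(G,\Sigma)$ divides
$\delta(G)^g$ for every curve. Hence on a very general curve
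\[
 d(\Spin(N),\Sigma)=2^{\,g\lfloor (N-3)/4\rfloor},\qquad
 d(G_2,\Sigma)=2^g .
\]

{\rm(3)} For $G=F_4,E_6,E_7,E_8$ there is an integer $c(G)$, with the same
prime factors as $\delta(G)$, such that $d(G,\Sigma)$ divides $c(G)^g$
for every curve.
\end{theorem}

\begin{corollary}
On any curve of positive genus, and for any $D$, the $G$-Hitchin system
has a single-valued $\g$-valued Lax representation if and only if $G$ is
$SL(n)$ or $Sp(2n)$. For the other groups no Tyurin data are birational
coordinates on the moduli of framed bundles.
\end{corollary}

\begin{proof}
Torsors under $SL(n)$ and $Sp(2n)$ over fields are trivial, so we can take
$\cL=\cH^D$. For all other groups $\delta(G)>1$.
\end{proof}

\begin{remark}
The lower bounds persist for topologically trivial bundles under a
quotient of $G$ by a central subgroup, such as $SO(N)$. Indeed, the bundle
induced by $E_{\rm gen}$ has the same flag bundle, and it is a
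specialization of the generic one.
\end{remark}

\section{Bundles with abelian holonomy}\label{S:lower}

Let $w\in W$ have prime order $\ell$ and no nonzero fixed vector in
$\Lambda$. The group $A=T^w$ is finite. Its character group
$\Lambda/(1-w)\Lambda$ is killed by $\ell$. Consider all root subsystems
$R'$ such that $w$ lies in the reflection group $W(R')$. Let $\nu(w)$ be
the least order of a subgroup of $\Lambda/(1-w)\Lambda$ generated by such
an $R'$. It is a power of $\ell$.

Let $k=\C((t_1))\ldots((t_m))$, so that
$\Gamma=\Gal(\bar k/k)\cong\widehat\Z^m$.

\begin{lemma}\label{L:tail}
Let $Y$ be a smooth complex projective curve of positive genus and
$\rho:\Gamma\to A$ a continuous surjection. There is a $G$-bundle $E$ on
$Y_k$, trivial over every point of $Y(\C)$, with the following property.
If $k'$ splits $E$, then $\nu(w)$ divides the index of
$A'=\rho(\Gal(\bar k/k'))$ in $A$.
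\end{lemma}

\begin{proof}
Lift $w$ to an element $\dot w\in N(T)$ of finite order. It commutes with
$A$. Choose a connected unramified covering $\widetilde Y\to Y$ with group
$\langle\dot w\rangle$. Let $E$ be associated with the covering
$\widetilde Y_{\bar k}\to Y_k$ by the homomorphism
$\Gamma\times\langle\dot w\rangle\to G$. Its fiber over a complex point is
induced from a $T$-torsor, and so is trivial by Hilbert's Theorem 90.

A section of $E/B$ over $k'(Y)$ is a point of $G/B$ over the field
$\bar k(\widetilde Y)$ which is equivariant for
$\Gal(\bar k/k')\times\langle\dot w\rangle$. Extend the natural valuation
of $\bar k$ to this field so that it is trivial on $\C(\widetilde Y)$. The
extension is invariant, its residue field is $\C(\widetilde Y)$, and
$\Gamma$ acts trivially on the residue field. Since $G/B$ is proper, we
can reduce our point. We get a $\dot w$-equivariant map
$\widetilde Y\to(G/B)^{A'}$. As $\widetilde Y$ is connected, $\dot w$
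preserves a connected component of $(G/B)^{A'}$.

Let $R'$ be the system of roots which are trivial on $A'$. The components
of $(G/B)^{A'}$ are flag varieties of the connected centralizer of $A'$.
Their sets of $T$-fixed points are the cosets $W(R')u$, $u\in W$. If
$\dot w$ preserves one of them, then $wu\in W(R')u$, that is,
$w\in W(R')$. The roots of $R'$ generate a subgroup of the character
group of the $\ell$-group $A/A'$. Hence $\nu(w)$ divides $[A:A']$.
\end{proof}

\begin{lemma}\label{L:nu}
There are elements $w$ with the following lower bounds for $\nu(w)$:
\[
\begin{array}{c|cccc|ccc|c}
\text{type}&B_{2j-1}&G_2&E_7&E_8&F_4&E_6&E_8&E_8\\ \hline
\ell&2&2&2&2&3&3&3&5\\
\nu(w)\ge&2^{j-1}&2&8&16&3&3&9&5
\end{array}
\]
\end{lemma}

\begin{proof}
Let the long roots have square length $2$.

For $\ell=2$ take $w=-1$. If $-1\in W(R')$, then $R'$ contains $r$
mutually orthogonal roots. Let $\Lambda'$ be the lattice they span. Its
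image in $\Lambda/2\Lambda$ has order at least $2^r/[\Lambda:\Lambda']$.
Comparing covolumes, we find that $[\Lambda:\Lambda']$ equals $2$, $16$,
$16$ for $G_2$, $E_7$, $E_8$. For $B_{2j-1}$ the covolume of $\Lambda$ is
$1/2$. That of $\Lambda'$ is $2^{s/2}$, where $s$ is the number of long
roots among the chosen ones. Since $\Lambda'\subset\Z^{2j-1}$, the number
$s$ is even. So $s\le2j-2$ and $[\Lambda:\Lambda']\le2^j$. This gives the
first four entries.

For $\ell=3$ take a Coxeter element of a subsystem $A_2^{r/2}$. Then
$|(1-w)x|^2=3|x|^2$. The least square length of a nonzero weight is $1$,
$4/3$, $2$ for $F_4$, $E_6$, $E_8$. So $(1-w)\Lambda$ contains no root,
and $\nu(w)\ge3$.

In $E_8$, distinct roots congruent modulo $(1-w)\Lambda$ satisfy
$|\alpha-\beta|^2\ge6$, that is, $(\alpha,\beta)\le-1$. The sum of four
such roots would have negative square, so a class contains at most three
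roots. If $R'$ generated a group of order $3$, it would have at most six
roots. But $w\in W(R')$ forces $R'$ to have rank $8$. Hence $\nu(w)\ge9$.

For $\ell=5$ take a Coxeter element of $A_4^2\subset E_8$. Every
eigenvalue of $1-w$ has modulus greater than $1$. So $(1-w)\Lambda$
contains no root, and $\nu(w)\ge5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(1)]
Lemma~\ref{L:tail} with $Y=\Sigma$ and Lemma~\ref{L:d}(1) show that
$\nu(w)$ divides $d(G,\Sigma)$. We claim that $\nu(w)^g$ divides it if
$g\ge2$ and the curve is very general.

Let $Y_0$ be the stable complex curve formed by a line, which carries the
marked point, and $g$ elliptic curves attached to it. Take $m$ large, and
choose a surjection $(\rho_1,\ldots,\rho_g):\Gamma\to A^g$. On the $i$th
elliptic curve take the bundle given by Lemma~\ref{L:tail} for $\rho_i$,
and on the line take the trivial bundle. They are all trivial at the
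nodes, so they can be glued to a framed bundle $E_0$ on $(Y_0)_k$. If $k'$
splits $E_0$, the image of $\Gal(\bar k/k')$ in $A^g$ lies in a product of
$g$ subgroups of $A$, each of index divisible by $\nu(w)$. So $\nu(w)^g$
divides $\ind E_0$.

Choose a smoothing of the pointed curve $Y_0$ over $\C[[s]]$ which lies in
none of the countably many proper subvarieties of $\Mb_{g,1}$ defined over
$\overline\Q$. Let $\Sigma'$ be its generic fiber over the algebraically
closed field $\C'=\bigcup_n\C((s^{1/n}))$. Since $H^2(\ad E_0)=0$, the
framed bundle $E_0$ extends to the family over $k[[s]]$: first formally,
and then by Grothendieck's existence theorem.

We obtain a framed bundle $E$ on $\Sigma'$ over the field
$\bigcup_nk((s^{1/n}))\supset\C'$. A splitting field of $E$ descends, with
the same degree, to some $k((s^{1/n}))$. By Lemma~\ref{L:spec}(2),
$\nu(w)^g$ divides $\ind E$, and hence divides $d(G,\Sigma')$. For every
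very general $(\Sigma,P_0)$ there is an isomorphism of fields $\C'\cong\C$
carrying the pointed curve $\Sigma'$ to $(\Sigma,P_0)$. Such an
isomorphism preserves $d$, and the claim follows.

It remains to collect the primes, using Lemmas \ref{L:nu} and
\ref{L:d}(3). For $\Spin(N)$ use the subgroup $\Spin(4j-1)$ with
$j=\lfloor (N+1)/4\rfloor$. For the factor $2$ in $F_4$ and $E_6$ use the
Levi subgroups of types $B_3$ and $D_4$. For the factor $3$ in $E_7$ use
the Levi subgroup of type $E_6$. All other factors are in the table.
\end{proof}

\section{Counting Borel reductions}\label{S:count}

To bound the index from above we need finite sets of Borel reductions
defined over $\C(\cB)$, and their cardinalities.

Let $X=G/B$. Let $\sigma_w$ be the Schubert classes, $\sigma_w^\vee$ the
dual basis for the Poincar\'e pairing $(\ ,\ )$, and $p_1,\ldots,p_r$ the
classes of the fundamental line bundles. The quantum cohomology ring $QH$
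of $X$ is free over $\Z[q_1,\ldots,q_r]$ with basis $\sigma_w$. Its
\emph{Euler class} is the quantum product $e=\sum_w\sigma_w\sigma_w^\vee$.
It satisfies $(e,f)=\Tr f$, where $\Tr f$ is the trace of multiplication
by~$f$.

By Kim's theorem \cite{Kim},
\begin{equation}\label{E:kim}
 QH\otimes\Q=\Q[p,q]/(h_1,\ldots,h_r),
\end{equation}
where the $h_i$ are the basic integrals of the Toda lattice of the dual
Lie algebra. They commute for the bracket $\{p_i,q_j\}=\delta_{ij}q_j$.
The ring \eqref{E:kim} is a domain \cite{Ko}; in particular $e\ne0$. So
$p$ is an algebraic function of $q$ with $|W|$ distinct branches, and the
matrix
\[
 \Pi_{ij}=q_i\,\partial p_j/\partial q_i
\]
is symmetric. For $I\subset\{1,\ldots,r\}$ define, in the field of
fractions of $QH$,
\begin{equation}\label{E:eI}
 e_I=e\,\det(\Pi_{ij})_{i,j\in I}.
\end{equation}

For a framed bundle $E$ and $\mathbf d\in\Z^r$ let $M(E,\mathbf d)$ be the
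Kontsevich space of stable sections of $E/B$ of multidegree $\mathbf d$
with one marked point lying over $P_0$. There is an evaluation map $\ev$
from it to $X$. There are also maps $\mathrm{AJ}_i$ to
$\Pic^{d_i}(\Sigma)$, given by the determinant of the derived direct image
on $\Sigma$ of the $i$th fundamental line bundle. Put
\[
 N_I(\mathbf d,w)=\int_{[M(E,\mathbf d)]^{\rm vir}}
 \ev^*\sigma_w\ \prod_{i\in I}\mathrm{AJ}_i^*[\mathrm{pt}].
\]
This number does not depend on $E$, because $\cB$ is connected.

\begin{lemma}\label{L:enum}
$N_I(\mathbf d,w)$ is an integer divisible by $d(G,\Sigma)$.
\end{lemma}

\begin{proof}
A bundle together with a stable section amounts to a $B$-bundle on a curve
obtained from $\Sigma$ by attaching rational trees, subject to two open
conditions: stability, and triviality of the induced $G$-bundle on the
trees. Bundles on curves have unobstructed deformations. So the stack of
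such pairs is smooth over the stack of these pointed curves. The latter
is smooth and contains $(\Sigma,P_0)$ as a dense open point. By generic
smoothness $M(E_{\rm gen},\mathbf d)$ is empty or smooth of the expected
dimension, and true sections of $E_{\rm gen}/B$ are dense in it.

The group $G\times\Pic^0(\Sigma)^I$ acts transitively on the target of
$(\ev,(\mathrm{AJ}_i)_{i\in I})$, and its complex points are Zariski dense
over $\C(\cB)$. If the dimensions do not match, then $N_I(\mathbf d,w)=0$.
If they do, Kleiman's theorem shows that $N_I(\mathbf d,w)$ is the degree
of a finite reduced $\C(\cB)$-scheme of true sections. Each of its residue
fields splits $E_{\rm gen}$.
\end{proof}

\begin{theorem}\label{T:count}
For every $I$, with a sign independent of $\mathbf d$ and $w$,
\[
 \sum_{\mathbf d,w}N_I(\mathbf d,w)\,q^{\mathbf d}\sigma_w^\vee
 =\pm\,e_I^{\,g}.
\]
\end{theorem}

We first rewrite the left hand side. Let
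$\Omega_{g,n}(\phi_1,\ldots,\phi_n)\in H^{\rm ev}(\Mb_{g,n};\Q)[q]$ be the
Gromov--Witten classes of $X$. They satisfy the splitting, genus reduction
and divisor axioms \cite{Be}. The fiber of $\Mb_{g,n+1}\to\Mb_{g,1}$ over
$(\Sigma,P_0)$ maps birationally to $\Sigma^n$. Restrict
$\Omega_{g,n+1}(\phi_0,\ldots,\phi_n)$ to this fiber, push it forward to
$\Sigma^n$, and evaluate it on $\gamma_1\times\dots\times\gamma_n$, where
$\gamma_i\in H_1(\Sigma)$. Write the result as $(Z_g,\phi_0)$, with
\[
 Z_g=Z_g(\phi_1,\ldots,\phi_n;\gamma_1,\ldots,\gamma_n)\in QH\otimes\Q.
\]
Represent the $\gamma_i$ by loops in general position which avoid $P_0$.
No three of them meet, so the birational map is an isomorphism near their
product. Thus $(Z_g,\phi_0)$ is the integral of $\Omega_{g,n+1}$ over an
$n$-torus in $\Mb_{g,n+1}$.

Let $a_j,b_j$ be a symplectic basis of $H_1(\Sigma,\Z)$. Under the
identification $H^1(\Pic^d)=H_1(\Sigma)$, the class of a point is
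$\pm\prod_ja_jb_j$. The class $\mathrm{AJ}_i^*\gamma$ is obtained by
integrating $p_i$, evaluated at an additional marked point, along the loop
$\gamma$. For the trivial bundle, $M(E,\mathbf d)$ is the fiber of
$\Mb_{g,1}(X,\mathbf d)\to\Mb_{g,1}$. So the left hand side in
Theorem~\ref{T:count} equals $\pm Z_g$, taken with the $2g|I|$ pairs
\begin{equation}\label{E:pairs}
 (\phi;\gamma)=(p_i;a_j),\ (p_i;b_j),\qquad i\in I,\quad 1\le j\le g.
\end{equation}

The function $Z_g$ is multilinear in the $\gamma_i$ and invariant under
the mapping class group. Hence it is invariant under $Sp(2g)$. In
particular, in genus one the expression
\[
 \beta(\phi,\phi')=e^{-1}Z_1(\phi,\phi';a_1,b_1)
\]
is symmetric in $\phi$ and $\phi'$.

\begin{lemma}\label{L:wick}
For even $n$, we have
$Z_g=e^g\operatorname{Pf}\big((\gamma_i\cdot\gamma_j)\,
\beta(\phi_i,\phi_j)\big)_{i,j=1}^n$.
\end{lemma}

\begin{proof}
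Degenerate $\Sigma$ to a line carrying $P_0$ with several curves attached
to it, and suppose that every loop lies on one of these curves. Our torus
is then homotopic to a product of tori in a boundary stratum. By the
splitting axiom, $Z_g$ is the quantum product of the corresponding
expressions for the attached curves. An elliptic curve without loops
contributes $e$, by the genus reduction axiom. Adding such curves
multiplies both sides of the lemma by a power of $e$. So we may assume
that $g\ge n/2$.

By the first fundamental theorem for $Sp(2g)$, $Z_g$ is a sum over the
perfect matchings $\mu$ of $\{1,\ldots,n\}$:
\[
 Z_g=\sum_\mu \operatorname{sgn}(\mu)\,c_\mu(\phi_1,\ldots,\phi_n)
 \prod_{(i,j)\in\mu}\gamma_i\cdot\gamma_j .
\]
To find $c_\mu$, assign to the $s$th pair of $\mu$ the loops $a_s,b_s$.
Only the term $\mu$ survives. Degenerating to $g$ elliptic tails, we get
$c_\mu=e^g\prod_{(i,j)\in\mu}\beta(\phi_i,\phi_j)$.
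\end{proof}

\begin{lemma}\label{L:beta}
$\beta(p_i,p_j)=\pm\Pi_{ij}$, with a sign independent of $i$ and $j$.
\end{lemma}

\begin{proof}
Let $\xi=\sum s_ip_i$ with general $s_i\in\Q$, and let
$\partial=\sum s_iq_i\,\partial/\partial q_i$. Let $Y$ be an elliptic curve
with basic cycles $a,b$, and let $n\ge3$. The complement $U\subset Y^n$ of
the triple diagonals maps to $\Mb_{1,n}$. We have removed a set of complex
codimension two, so $H_2(U)=H_2(Y^n)$.

Consider the orbit of a configuration of distinct points under
simultaneous translations. It maps to a point of $\Mb_{1,n}$. By the
K\"unneth formula its homology class is
\[
 \sum_i[Y^{(i)}]\ \pm\ \sum_{i<j}
 \big(a^{(i)}\times b^{(j)}-b^{(i)}\times a^{(j)}\big),
\]
where the upper index shows which point moves. We evaluate
$\Omega_{1,n}(\xi,\ldots,\xi)$ on each term.

The curve $Y^{(i)}$ is a fiber of $\Mb_{1,n}\to\Mb_{1,n-1}$. By the divisor
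axiom it contributes
$\partial\Tr\xi^{n-1}=(n-1)\Tr(\xi^{n-2}\partial\xi)$. For the torus
$a^{(i)}\times b^{(j)}$, bring the $n-2$ fixed points together inside the
disc $Y\setminus(a\cup b)$. By the splitting axiom this torus contributes
$\Tr(\xi^{n-2}\beta(\xi,\xi))$. The torus $b^{(i)}\times a^{(j)}$
contributes the opposite value. Therefore
\[
 n(n-1)\Tr\Big(\xi^{n-2}\big(\partial\xi\pm\beta(\xi,\xi)\big)\Big)=0
 \qquad\text{for all }n\ge3 .
\]
The branches of $\xi$ are distinct and nonzero. By the Vandermonde
determinant, $\beta(\xi,\xi)=\mp\partial\xi=\mp\sum s_is_j\Pi_{ij}$. Both
$\beta$ and $\Pi$ are symmetric, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:count}]
For the pairs \eqref{E:pairs}, the matrix in Lemma~\ref{L:wick} has $g$
diagonal blocks. By Lemma~\ref{L:beta}, each of them has Pfaffian
$\pm\det(\Pi_{ij})_{i,j\in I}$.
\end{proof}

\section{The index and the Toda lattice}\label{S:toda}

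Lemma~\ref{L:enum} and Theorem~\ref{T:count} give the basic relation
\begin{equation}\label{E:div}
 e_I^{\,g}\in d(G,\Sigma)\cdot QH .
\end{equation}
We now express $e_I$ through the Toda integrals. At $q=0$ the $h_i$ are
basic invariants of $W$. So there is a rational number $\kappa\ne0$ with
\[
 \det(\partial h_i/\partial p_j)\big|_{q=0}=\kappa\prod_{\alpha>0}\alpha .
\]

\begin{lemma}\label{L:minor}
Up to sign, $\kappa e_I$ is the determinant of the matrix with columns
$\partial h/\partial p_j$ $(j\notin I)$ and
$q_i\,\partial h/\partial q_i$ $(i\in I)$.
\end{lemma}

\begin{proof}
The case $I=\emptyset$ is well known (cf.\ \cite{Ab}). Both $f\mapsto(f,1)$
and the Grothendieck residue of the complete intersection \eqref{E:kim}
generate its dual module over $\Q[q]$. They are homogeneous of the same
degree, and so are proportional. Since $\Tr f$ is the residue of
$f\det(\partial h/\partial p)$, the class $e$ is a constant multiple of
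this determinant. At $q=0$, $e$ is the Euler class
$\prod_{\alpha>0}\alpha$ of $X$, which determines the constant. The
general case follows by differentiating $h(p(q),q)=0$ and applying
Cramer's rule.
\end{proof}

Fix a prime $\ell$. Take the $\ell$-adic Gauss valuation of
$\Q(q_1,\ldots,q_r)$ and extend it to a valuation $v$ of the algebraic
closure, with $v(\ell)=1$. Let $\cO$ be the valuation ring. The residues of
the $q_i$ are algebraically independent over $\mathbb F_\ell$. Choose a
branch of $p(q)$. Since $QH$ is finite over $\Z[q]$, it defines a
homomorphism $QH\to\cO$. Let $\Theta$ be the $\cO$-lattice of tangent
vectors at the point $(p(q),q)$ spanned by all $\partial/\partial p_i$ and
$q_i\,\partial/\partial q_i$.

\begin{lemma}\label{L:val}
For any $\theta_1,\ldots,\theta_r\in\Theta$,
\[
 v\big(d(G,\Sigma)\big)\le
 g\,\Big(v\big(\det(dh_i(\theta_j))\big)-v(\kappa)\Big).
\]
\end{lemma}

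\begin{proof}
The determinant is an $\cO$-linear combination of the maximal minors of
the $r\times2r$ matrix $(\partial h/\partial p,\ q\,\partial h/\partial q)$.
The rows of this matrix span a Lagrangian subspace, since the $h_i$
commute and $e\ne0$. Intersect this subspace with $\cO^{2r}$ and reduce
modulo the maximal ideal. We get a Lagrangian subspace over the residue
field.

Over any field, a Lagrangian subspace projects isomorphically onto one of
the $2^r$ coordinate Lagrangian subspaces \cite[\S41]{Ar}. So the least
valuation of a maximal minor is attained at one of the minors $\kappa e_I$
of Lemma~\ref{L:minor}. Finally, $v(d(G,\Sigma))\le g\,v(e_I)$ by
\eqref{E:div}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(3)]
Let $c$ be a nonzero value of the norm of $e$ at an integer point $q$.
Taking norms in \eqref{E:div} for $I=\emptyset$, we see that $d(G,\Sigma)$
divides $c^g$. It remains to show that a prime $\ell\nmid\delta(G)$ does
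not divide $d(G,\Sigma)$.

Such a prime is very good for $G$. Let $X_{\pm i}$ be Chevalley generators
of the dual Lie algebra, graded by height. We use two standard facts in
very good characteristic. First, $\ad\sum X_i$ is injective in negative
degrees \cite{Sp}. Second, there are basic invariants over $\Z_{(\ell)}$
whose gradients modulo $\ell$ are independent at all regular elements
\cite{Ri}. With these invariants $\kappa$ is a unit.

The $h_i$ are the values of the invariants on the Toda matrix
$J=\sum X_i+p-\sum c_iq_iX_{-i}$, where the constants $c_i$ are
$\ell$-adic units. Modulo the maximal ideal $J$ is regular, because after
rescaling it contracts to $\sum X_i$.

Suppose that the $dh_i$ are dependent on $\Theta$ modulo the maximal
ideal. The corresponding combination of gradients is an element $Y\ne0$
which commutes with $J$ and has zero components in degrees $0$ and $1$.
If $Y$ had a nonzero component of positive degree, the lowest one would
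commute with $\sum c_iq_iX_{-i}$. This is impossible by the first fact,
applied to the opposite grading. So $Y$ lies in negative degrees, and its
highest component commutes with $\sum X_i$. This is impossible too. Hence
some determinant in Lemma~\ref{L:val} is a unit, and
$\ell\nmid d(G,\Sigma)$.
\end{proof}

\section{The orthogonal algebras and $G_2$}\label{S:orth}

Here we prove Theorem~\ref{T:main}(2). For $SL(n)$ and $Sp(2n)$ the index
is $1$. The case of $G_2$ follows from that of $\Spin(7)$ by
Lemma~\ref{L:d}(3). So only the spin groups remain.

\begin{lemma}\label{L:two}
$d(\Spin(N),\Sigma)$ is a power of $2$.
\end{lemma}

\begin{proof}
This is Tsen's argument. Let $\ell$ be an odd prime and $Q$ a quadratic
form of dimension at least $3$ over $K(\Sigma)$. Look for an isotropic
vector with coordinates in $H^0(\Sigma_K,\cO(mP_0))$. This gives
$s=2m+O(1)$ homogeneous quadratic equations over $K$ in at least $3m-O(1)$
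unknowns. For large $m$ their projective zero locus carries a zero-cycle
of degree $2^s$. So it has a point of degree prime to $\ell$.

Repeating this, we split off hyperbolic planes until the dimension is at
most $2$. A form with trivial discriminant is then split. So every
$\Spin(N)$-bundle has a splitting field of degree prime to $\ell$.
\end{proof}

The number $\lfloor(N-3)/4\rfloor$ equals $k-1$ for $4k-1\le N\le4k+2$. By
Lemma~\ref{L:d}(3) it is enough to treat $N=4k+2$, that is, the type $D_n$
with $n=2k+1$ and $k\ge2$. We apply Lemma~\ref{L:val} with $\ell=2$.

Let $x_1,\ldots,x_n$ be the standard coordinates on the Cartan subalgebra.
In the basis indexed by $\pm1,\ldots,\pm n$ the Toda matrix is
\[
 J=\sum_ix_i(E_{ii}-E_{-i,-i})+\sum_i(X_i-q_iX_i^{\top}),
\]
where $X_i=E_{i,i+1}-E_{-i-1,-i}$ for $i<n$ and
$X_n=E_{n-1,-n}-E_{n,1-n}$. As integrals we take the Pfaffian of $J$ and
the coefficients of $\lambda^2,\lambda^4,\ldots,\lambda^{2n-2}$ in
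$\det(\lambda-J)$.

At $q=0$ their Jacobian with respect to $x$ is
$\pm2^{n-1}\prod_{i<j}(x_i^2-x_j^2)$. The $x_i$ span a sublattice of index
$2$ in $\Lambda$. Hence
\begin{equation}\label{E:kappa}
 v(\kappa)=n=2k+1 .
\end{equation}
The lattice $\Theta$ consists of the integral vectors $(\dot x,\dot q)$
with $\sum\dot x_i\in2\cO$.

We change coordinates so that the characteristic polynomial becomes
simple. Put $U_0=1$, $U_1=\lambda-x_1$ and
$U_j=(\lambda-x_j)U_{j-1}+q_{j-1}U_{j-2}$ for $j\le n-1$. Let
\begin{gather*}
 U=U_{n-1}=\sum u_j\lambda^j,\qquad
 V=(\lambda-x_n)U+(q_{n-1}-q_n)U_{n-2},\\
 t=\frac{q_n}{q_{n-1}-q_n},\qquad
 F=V+2t\lambda U=\sum F_j\lambda^j .
\end{gather*}
Note that $F_n=1+2t$.

\begin{lemma}\label{L:char}
For odd $n$,
\begin{equation}\label{E:char}
 -\det(\lambda-J)=F(\lambda)F(-\lambda)
 +4t(1+t)\lambda^2U(\lambda)U(-\lambda).
\end{equation}
In particular, the Pfaffian is $\pm F_0$. The functions
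$F_0,\ldots,F_{n-1}$, $u_0,\ldots,u_{n-2}$, $t$ are coordinates over $\Z$
on the set where all the $q_i$ and $q_{n-1}-q_n$ are invertible.
\end{lemma}

\begin{proof}
For a polynomial $f$ put $f^*(\lambda)=(-1)^{\deg f}f(-\lambda)$. The graph
of $J$ consists of two chains joined by the square with vertices
$n-1,\ n,\ 1-n,\ -n$. In the expansion of the determinant, each edge used
as a transposition contributes the corresponding $q_i$. Each of the two
cycles around the square contributes $-q_{n-1}q_n$. Collecting terms,
\[
 \det(\lambda-J)=VV^*+2q_n\lambda\,(U_{n-2}U^*+UU_{n-2}^*).
\]
Substitute $q_nU_{n-2}=t\,(V-(\lambda-x_n)U)$. The right hand side becomes
\[
 VV^*+2t\lambda(VU^*+UV^*)-4t\lambda^2UU^*
 =FF^*-4t(1+t)\lambda^2UU^*,
\]
which gives \eqref{E:char}.

Conversely, $F$, $U$ and $t$ determine $V$. The Euclidean algorithm for
$V$ and $U$ recovers all the $x_i$, then $q_{n-1}-q_n$ and
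$q_{n-2},\ldots,q_1$, and it divides only by these last quantities.
Finally $q_n=t(q_{n-1}-q_n)$.
\end{proof}

Now consider the point $(p(q),q)$ chosen in Section~\ref{S:toda}. All the
integrals vanish there, so $\det(\lambda-J)=\lambda^{2n}$. We write
$f_{\rm ev}$ and $f_{\rm odd}$ for the even and odd parts of a polynomial,
and $\equiv$ for congruence modulo the maximal ideal of~$\cO$.

\begin{lemma}\label{L:point}
At this point $F=\lambda^n+2f$ with $f=\sum f_j\lambda^j\in\cO[\lambda]$
and $f_0=0$. The coefficients $u_0$ and $f_2$ are units.
\end{lemma}

\begin{proof}
Define $f$ by $F=\lambda^n+2f$. Then \eqref{E:char} becomes
\begin{equation}\label{E:f}
 f(\lambda)f(-\lambda)=\lambda^nf_{\rm odd}
 -t(1+t)\lambda^2U(\lambda)U(-\lambda).
\end{equation}
Let $\mu$ be the least valuation of a coefficient of $f$. By Gauss's lemma
$2\mu\ge\min(\mu,0)$, so $\mu\ge0$. Setting $\lambda=0$ gives $f_0=0$.

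Thus $F\equiv\lambda^n$. By Lemma~\ref{L:char}, the residues of
$q_1,\ldots,q_n$ are rational functions of the $n$ residues of
$u_0,\ldots,u_{n-2},t$. So the latter residues are algebraically
independent. In particular $u_0$, $u_1$, $t$ and $1+t$ are units. Since
$n\ge5$, the coefficient of $\lambda^4$ in \eqref{E:f} gives
$f_2^2\equiv t(1+t)u_1^2$. So $f_2$ is a unit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(2)]
We have $\sum x_i=-F_{n-1}+2tu_{n-2}$. Hence the $n$ coordinate vectors
$\partial/\partial F_0,\ldots,\partial/\partial F_{n-2}$,
$\partial/\partial t$ lie in $\Theta$. We compute the valuation of the
determinant of Lemma~\ref{L:val} for these vectors.

The Pfaffian is $\pm F_0$, so we may delete its row and the column of
$\partial/\partial F_0$. A matrix of size $2k$ remains. Its columns are the
coefficients of $\lambda^2,\lambda^4,\ldots,\lambda^{4k}$ in the following
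derivatives of \eqref{E:char}:
\begin{align*}
 \partial/\partial F_j:&\quad -2\big(\lambda^{n+j}+2\lambda^jf_{\rm odd}\big),
   && j=1,3,\ldots,2k-1,\\
 \partial/\partial F_j:&\quad 4\lambda^jf_{\rm ev},
   && j=2,4,\ldots,2k-2,\\
 \partial/\partial t:&\quad
   4\big((1+2t)\lambda^2U(\lambda)U(-\lambda)-\lambda^nF_{\rm odd}\big).
\end{align*}
In the last line we used $\partial F/\partial t=2\lambda^n$.

Divide the $k$ columns of the first line by $2$ and the other $k$ columns
by $4$, and reduce modulo the maximal ideal. The first $k$ columns become
the monomials $\lambda^{2k+2},\lambda^{2k+4},\ldots,\lambda^{4k}$. The
other columns have the lowest terms
$f_2\lambda^4,f_2\lambda^6,\ldots,f_2\lambda^{2k}$ and $u_0^2\lambda^2$. The
reduced matrix is therefore triangular after reordering. Its determinant
$u_0^2f_2^{k-1}$ is nonzero by Lemma~\ref{L:point}.

So the original determinant has valuation $k+2k=3k$. By Lemma~\ref{L:val}
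and \eqref{E:kappa},
\[
 v\big(d(\Spin(4k+2),\Sigma)\big)\le g\,\big(3k-(2k+1)\big)=g(k-1).
\]
Together with Lemma~\ref{L:two}, this shows that $d(\Spin(4k+2),\Sigma)$
divides $2^{g(k-1)}$.
\end{proof}

\begin{remark}
For $F_4$, $E_6$, $E_7$, $E_8$ the equality $d(G,\Sigma)=\delta(G)^g$ on
very general curves of all genera would follow in the same way. One would
need, for each prime $\ell$ dividing $\delta(G)$, a single determinant of
valuation $v(\kappa\,\delta(G))$ in Lemma~\ref{L:val}. We have not carried
out this computation.
\end{remark}

\end{document}
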